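\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\CD}[1]{\ensuremath{(\ast_{#1})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{A Short Construction of Condensations\\
onto $G_\delta$ Subsets of Cantor Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\'Sliwa proved that $\N^{\omega_1}$ can be mapped by a continuous bijection
onto any nonempty $G_\delta$-subset of $2^{\omega_1}$. We give a short,
self-contained proof. A prescribed part of the target is represented, by
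Lusin's method, as the one-to-one projection of a closed set. An explicit
formula changes the projection outside that closed set and makes it injective
everywhere. The images of countably many such injections partition the target.
This replaces the parametrized extension lemmas and the transfinite
construction of maps in the original proof. The argument also gives the
theorem at every $\aleph_n$, $1\le n<\omega$, and characterizes the cardinals
$\kappa$ for which $2^\kappa\setminus\{0\}$ is a continuous bijective image of
$\N^\kappa$, answering two questions of \'Sliwa.
\end{abstract}

\section{Introduction}

A continuous bijection $X\to Y$ is called a \emph{condensation}, and when one
exists we say that $X$ \emph{condenses onto} $Y$. Much of the literature asks
whether a given space condenses onto some space of a specified kind. Recent
examples are the papers of Osipov and Pytkeev \cite{OP} on Banach space targets
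and of Juh\'asz, van Mill and Soukup \cite{JMS} on compact and separable
targets. Here both spaces are prescribed. The classical result of this type is
due to Sierpi\'nski \cite{Sierpinski}: the irrationals condense onto every
nonempty Borel set of reals whose nonempty relatively open subsets are all
uncountable. L\"ucke and Schlicht \cite{LS} studied injective continuous images
of the generalized Baire space $\kappa^\kappa$ and of its closed subsets, in
the topology generated by initial segments.

All arguments below are in ZFC. The spaces $\N=\{0,1,\ldots\}$ and $2=\{0,1\}$
are discrete, products carry the Tychonoff topology, and $\cong$ denotes
homeomorphism. We write $0$ for the constant zero point of $\N^I$ or $2^I$.

\'Sliwa \cite{Sliwa} raised the corresponding problem for $G_\delta$-subsets of
nonmetrizable Cantor cubes, and solved it in weight $\aleph_1$.

\begin{theorem}[\'Sliwa {\cite[Theorem 1.1]{Sliwa}}]\label{thm:main}
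The space $\N^{\omega_1}$ condenses onto every nonempty $G_\delta$-subset of
$2^{\omega_1}$.
\end{theorem}

The proof in \cite{Sliwa}, the only earlier one known to us, constructs a
compatible sequence of $\omega_1$ maps between Polish spaces. It uses a
parametrized extension lemma twice at every successor stage, and it carries an
exact description of all fibres through the successor and limit stages. Our
purpose is to prove the theorem without this machinery.

The proof has three steps. First, apart from countably many coordinates, we
view points as $\omega_1\times\omega_1$ matrices, in such a way that a single
entry from a certain large set forces membership in the target $B$. Second, we
write a prescribed set $A\subseteq B$ as the one-to-one projection of a closed
set $D$. For each point $z\notin D$ we overwrite at least one row and one
column of its projection with a code for $z$. Since every row meets every
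column, the code can be read unambiguously. We obtain a continuous injection
whose image consists of $A$ and a part of a set $G_0\subseteq B\setminus A$
reserved in advance. Third, the unused part of $G_0$ is covered by another such
injection, at the cost of a part of a second reserved set $G_1$, and so on.

\paragraph{Where the hypotheses are used.}
The $G_\delta$ assumption and the regularity of $\omega_1$ give the normal form
of Section~\ref{sec:reflection}. The construction in
Section~\ref{sec:construction} uses only the following property of the cardinal
$\kappa=\omega_1$:
\[
 \CD{\kappa}\qquad
 \N^\kappa\text{ has a closed discrete subset of cardinality }\kappa.
\]
Since it costs nothing, we write these sections for a general $\kappa$. This
yields the additional results of Section~\ref{sec:larger}. A reader interested
only in Theorem~\ref{thm:main} may take $\kappa=\omega_1$ throughout and omit
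that section.

\paragraph{Sources of the ideas.}
Section~\ref{sec:elementary} consists of classical arguments. The idea of
reflecting to a small set of coordinates, and then forcing membership on
disjoint blocks, comes from \cite[Sections 3 and 4]{Sliwa}.
Section~\ref{sec:reflection} is a shorter variant, in which the forcing values
do not depend on the parameter. The last step of the construction is the shift
familiar from the Cantor--Bernstein theorem. What we believe to be new is the
overwriting of rows and columns and its combination with these tools. No result
of \cite{Sliwa} is assumed.

\section{Elementary constructions}\label{sec:elementary}

Let $\kappa$ be an infinite cardinal and put $P=\N^\kappa$. This space is
homogeneous and has a base of $\kappa$ clopen sets. Reindexing coordinates
gives
\[
 P\cong\N\times P\cong P\times P\cong P^\kappa.
\]
We use two textbook characterizations \cite[Theorems 7.4 and 7.7]{Kechris}. A
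nonempty zero-dimensional Polish space is homeomorphic to $2^\omega$ if it is
compact and has no isolated points, and to $\N^\omega$ if all its compact
subsets have empty interior.

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item The space $P$ condenses onto $2^\kappa$.
\item If $V$ is a nonempty zero-dimensional Polish space, then
$V\times P\cong P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The discrete space $\N$ condenses onto the convergent sequence $\omega+1$, and
$(\omega+1)^\omega\cong2^\omega$ by the first characterization. Taking
$\kappa$th powers gives (1). The second characterization gives
$V\times\N^\omega\cong\N^\omega$, which implies (2).
\end{proof}

The next fact is a special case of a theorem of Mycielski \cite{Mycielski}; see
\cite{Lipparini} for its earlier history. The points we use are essentially
those of \cite[Lemma 8.4]{Sliwa}.

\begin{lemma}\label{lem:discrete}
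Property \CD{\omega_1} holds.
\end{lemma}
\begin{proof}
For $\beta<\omega_1$ fix an injection $i_\beta:\beta+1\to\N$, and define
$d_\beta\in\N^{\omega_1}$ by
\[
 d_\beta(\alpha)=
 \begin{cases}
 2i_\beta(\alpha),&\alpha<\beta,\\
 2i_\alpha(\beta)+1,&\alpha\ge\beta.
 \end{cases}
\]
The first odd value of $d_\beta$ occurs at $\beta$, so these points are
distinct. Let $x\in\N^{\omega_1}$. If some $x(\alpha)$ is odd, at most one
$d_\beta$ agrees with $x$ at $\alpha$. Otherwise $x$ takes the same even value
at two coordinates, and no $d_\beta$ agrees with $x$ at both. Thus every point
has a neighborhood containing at most one $d_\beta$.
\end{proof}

The \emph{$\kappa$-Borel} subsets of a space $X\cong P$ form the smallest family
that contains the clopen sets and is closed under complements and under unions
of at most $\kappa$ sets. All open, closed and $G_\delta$ sets are
$\kappa$-Borel. The following lemma is Lusin's representation of Borel sets
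(compare \cite[Theorem 13.7]{Kechris}), with a closed discrete set in the role
of the integers.

\begin{lemma}\label{lem:lusin}
Assume \CD{\kappa}, and let $A$ be a $\kappa$-Borel subset of a space
$X\cong P$. There is a closed set $D\subseteq X\times P$ which the projection
to $X$ maps bijectively onto $A$.
\end{lemma}
\begin{proof}
Call such a set $D$ a \emph{lift} of $A$; the second factor may be any copy of
$P$. A clopen set $A$ has the lift $A\times\{0\}$. Suppose that $D_\alpha$ is a
lift of $A_\alpha$ for each $\alpha<\kappa$. Then
\[
 \{(x,(p_\alpha)_{\alpha<\kappa})\in X\times P^\kappa:
       (x,p_\alpha)\in D_\alpha\text{ for all }\alpha\}
\]
is a lift of $\bigcap_\alpha A_\alpha$. If the $A_\alpha$ are pairwise
disjoint, take distinct points $d_\alpha$, $\alpha<\kappa$, forming a closed
discrete subset of $P$. The set
$\bigcup_\alpha(D_\alpha\times\{d_\alpha\})\subseteq X\times P\times P$ is a
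locally finite union of closed sets, and so is a lift of
$\bigcup_\alpha A_\alpha$.

Now consider the sets $A$ such that both $A$ and $X\setminus A$ have lifts.
This family contains the clopen sets and is closed under complements. It is
closed under unions of $\kappa$ sets, because $\bigcup_\alpha A_\alpha$ is the
disjoint union of the sets
$A_\alpha\cap\bigcap_{\beta<\alpha}(X\setminus A_\beta)$, and its complement is
$\bigcap_\alpha(X\setminus A_\alpha)$. Hence it contains every $\kappa$-Borel
set.
\end{proof}

\section{Reflection and a normal form for the target}\label{sec:reflection}

A \emph{condition} is a finite, possibly empty, partial function $r$ from
$\kappa$ to $\N$. We put $[r]=\{x\in\N^\kappa:r\subseteq x\}$. For a space $V$,
call a subset of $V\times P^\kappa$ \emph{thick} if it contains every point
$(v,(y_\alpha)_{\alpha<\kappa})$ such that $y_\alpha=0$ for at least one
$\alpha$.

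\begin{proposition}\label{prop:normal}
Let $\kappa$ be regular and uncountable, and let $B$ be a nonempty
$G_\delta$-subset of $\N^\kappa$. There are an infinite ordinal $\eta<\kappa$
and a nonempty $G_\delta$-subset $V$ of $\N^\eta$ such that $B$ is homeomorphic
to a thick $G_\delta$-subset of $V\times P^\kappa$.
\end{proposition}
\begin{proof}
\emph{The parameter space.}
Let $B=\bigcap_{n\in\N}U_n$, where the $U_n$ are open. For $n\in\N$ and a
condition $r$, call $(n,r)$ \emph{good} if for every $\gamma<\kappa$ there is a
condition $s$ with
\[
 \dom s\subseteq[\gamma,\kappa)\quad\text{and}\quad[r]\cap[s]\subseteq U_n.
\]
Call the other pairs \emph{bad}, and for each of them fix an ordinal
$\gamma(n,r)<\kappa$ for which no such $s$ exists. Fewer than $\kappa$
conditions have their domain inside a given ordinal below $\kappa$. By
regularity we can therefore choose $\omega=\eta_0<\eta_1<\cdots<\kappa$ so that
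$\gamma(n,r)\le\eta_{k+1}$ for every bad pair with $\dom r\subseteq\eta_k$. Put
$\eta=\sup_k\eta_k<\kappa$. Let $R$ be the set of good pairs $(n,r)$ with
$\dom r\subseteq\eta$, and define the $G_\delta$ set
\[
 V=\bigcap_{n\in\N}\ \bigcup_{r:\,(n,r)\in R}\{v\in\N^\eta:r\subseteq v\}.
\]

Let $x\in B$ and $n\in\N$. Take a condition $p\subseteq x$ with
$[p]\subseteq U_n$, and split it into its part $r$ on $\eta$ and its part $s$
on $[\eta,\kappa)$. If $(n,r)$ were bad, then $\gamma(n,r)\le\eta$, and $s$
would contradict the choice of $\gamma(n,r)$. So $(n,r)\in R$. This proves
\begin{equation}\label{eq:parameter}
 x\in B\ \Longrightarrow\ x\res\eta\in V,
\end{equation}
and in particular $V\ne\varnothing$.

\medskip\noindent\emph{The blocks.}
Call a partial function $m$ from $[\eta,\kappa)$ to $\N$ a \emph{marker} if
\begin{equation}\label{eq:marker}
 x\res\eta\in V\ \text{ and }\ m\subseteq x\ \Longrightarrow\ x\in B.
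\end{equation}
Every extension of a marker is a marker. Given $\gamma\in[\eta,\kappa)$, choose
successively, for all $(n,r)\in R$, conditions $s_{n,r}$ with
$[r]\cap[s_{n,r}]\subseteq U_n$, each with domain above $\gamma$ and above the
domains chosen earlier. This is possible, and the union of the domains is
bounded in $\kappa$, because $|R|<\kappa$ and $\kappa$ is regular. By the
definition of $V$, the union of the $s_{n,r}$ is a marker. Hence some interval
$[\gamma,\gamma')$ with $\gamma<\gamma'<\kappa$ is the domain of a marker.

Cut $[\eta,\kappa)$ into $\kappa$ consecutive intervals of this kind, and
distribute them into $\kappa$ groups of $\kappa$ intervals each. Let $I_\alpha$
be the union of the $\alpha$th group, and pick a marker
$m_\alpha\in\N^{I_\alpha}$. As $|I_\alpha|=\kappa$ and $P$ is homogeneous, there
is a homeomorphism $h_\alpha:\N^{I_\alpha}\to P$ with $h_\alpha(m_\alpha)=0$.
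Then
\[
 h(x)=\bigl(x\res\eta,\ (h_\alpha(x\res I_\alpha))_{\alpha<\kappa}\bigr)
\]
is a homeomorphism of $\N^\kappa$ onto $\N^\eta\times P^\kappa$. The $G_\delta$
set $h(B)$ is contained in $V\times P^\kappa$ by \eqref{eq:parameter}, and it
is thick by \eqref{eq:marker}.
\end{proof}

\section{A construction for thick sets}\label{sec:construction}

\begin{proposition}\label{prop:thick}
Assume \CD{\kappa}, and let $V$ be a space with $V\times P\cong P$. Then $P$
condenses onto every thick $\kappa$-Borel subset $B$ of $V\times P^\kappa$.
\end{proposition}
\begin{proof}
Group the factors of $P^\kappa$ in pairs and index the pairs by
$\kappa\times\kappa$. This identifies $V\times P^\kappa$ with
\[
 X=V\times(P\times P)^{\kappa\times\kappa}.
\]
A point $x\in X$ consists of a $V$-coordinate and a matrix with entries
$x_{\alpha\beta}\in P\times P$. By thickness, $x\in B$ whenever some entry lies
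in $\{0\}\times P$. Put $Z=X\times P$ and let $\pi:Z\to X$ be the projection.
Both $X$ and $Z$ are homeomorphic to $P$. Since
$\N\times Z\cong\{0\}\times P$, there are closed embeddings
\[
 e_n:Z\longrightarrow\{0\}\times P\subseteq P\times P\qquad(n\in\N)
\]
with pairwise disjoint ranges.

\medskip\noindent\emph{The reserved sets.}
Say that $x\in X$ \emph{displays} $q\in P\times P$ if there is $\alpha<\kappa$
such that
\[
 x_{\alpha\beta}=x_{\beta\alpha}=q\quad\text{for all }\beta<\kappa.
\]
A point displays at most one value: if $\alpha$ witnesses $q$ and $\alpha'$
witnesses $q'$, then $q=x_{\alpha\alpha'}=q'$. Let $G_n$ be the set of points
that display an element of $e_n(Z)$. The $G_n$ are thus pairwise disjoint
subsets of $B$. Each is a union of $\kappa$ closed sets, one for each witness
$\alpha$, and so is $\kappa$-Borel.

\medskip\noindent\textbf{Claim.}
\emph{Let $n\in\N$ and let $A\subseteq X\setminus G_n$ be $\kappa$-Borel. There
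are a $\kappa$-Borel set $H\subseteq G_n$ and a condensation $f:Z\to A\cup H$.}

\medskip
By Lemma~\ref{lem:lusin}, there is a closed $D\subseteq Z$ which $\pi$ maps
bijectively onto $A$. Write $Z\setminus D=\bigcup_{\alpha<\kappa}W_\alpha$ with
each $W_\alpha$ clopen in $Z$. Let $f(z)\in X$ have the same $V$-coordinate as
$\pi(z)$, and the entries
\begin{equation}\label{eq:overwrite}
 f(z)_{\alpha\beta}=
 \begin{cases}
 e_n(z),&z\in W_\alpha\cup W_\beta,\\
 \pi(z)_{\alpha\beta},&z\notin W_\alpha\cup W_\beta.
 \end{cases}
\end{equation}
The sets $W_\alpha\cup W_\beta$ are clopen, so $f$ is continuous. On $D$ it
agrees with $\pi$, so it maps $D$ bijectively onto $A$. If $z\in W_\alpha$,
then $f(z)$ displays $e_n(z)$, with witness $\alpha$. The displayed value is
unique and $e_n$ is injective, so $f$ maps $Z\setminus D$ bijectively onto a
set $H\subseteq G_n$. As $A\cap G_n=\varnothing$, the map $f$ is a condensation
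onto $A\cup H$.

To see that $H=\bigcup_\alpha f(W_\alpha)$ is $\kappa$-Borel, note that
$f(z)_{\alpha\alpha}=e_n(z)$ for $z\in W_\alpha$. Therefore
\[
 f(W_\alpha)=\bigl\{x\in X:x_{\alpha\alpha}\in e_n(W_\alpha)\text{ and }
                    f(e_n^{-1}(x_{\alpha\alpha}))=x\bigr\}.
\]
This set is closed, since $e_n$ is a closed embedding and $X$ is Hausdorff.
The claim is proved.

\medskip\noindent\emph{The shift.}
Put $A_0=B\setminus\bigcup_nG_n$. Given a $\kappa$-Borel set $A_n$ disjoint
from $G_n$, the claim provides a $\kappa$-Borel set $H_n\subseteq G_n$ and a
condensation $f_n:Z\to A_n\cup H_n$. Put $A_{n+1}=G_n\setminus H_n$. This set is
$\kappa$-Borel and disjoint from $G_{n+1}$, so the induction continues. Now
\[
 B=A_0\sqcup\bigsqcup_{n\in\N}G_n
  =A_0\sqcup\bigsqcup_{n\in\N}(H_n\sqcup A_{n+1})
  =\bigsqcup_{n\in\N}(A_n\sqcup H_n).
\]
Hence $(n,z)\mapsto f_n(z)$ is a condensation of $\N\times Z\cong P$ onto $B$.
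\end{proof}

\section{Completion of the proof and a consequence}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=\omega_1$, and let $B$ be a nonempty $G_\delta$-subset of
$2^{\omega_1}$. Lemma~\ref{lem:classical}(1) gives a condensation
$c:P\to2^{\omega_1}$. By Proposition~\ref{prop:normal}, the nonempty $G_\delta$
set $c^{-1}(B)$ is homeomorphic to a thick $G_\delta$-subset of
$V\times P^{\omega_1}$, where $V$ is a nonempty $G_\delta$-subset of $\N^\eta$
and $\eta$ is countable. Thus $V$ is zero-dimensional and Polish, and
$V\times P\cong P$ by Lemma~\ref{lem:classical}(2). Lemma~\ref{lem:discrete}
and Proposition~\ref{prop:thick} give a condensation $P\to c^{-1}(B)$. Its
composition with $c$ is a condensation onto $B$.
\end{proof}

The only property of the Cantor cube used in this proof is the existence of
$c$. We therefore also obtain the following statement.

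\begin{corollary}\label{cor:targets}
If $\N^{\omega_1}$ condenses onto a space $T$, then it condenses onto every
nonempty $G_\delta$-subset of $T$.
\end{corollary}

This applies to $T=\N^{\omega_1}$ and, by taking powers in Sierpi\'nski's
theorem, to $[0,1]^{\omega_1}$ and $\mathbb R^{\omega_1}$.

\section{Larger cardinals}\label{sec:larger}

\'Sliwa showed that \CD{\kappa} is equivalent to the existence of a continuous
surjection $\N^\kappa\to2^\kappa\setminus\{0\}$, and asked whether it also
yields a condensation \cite[Proposition 8.3 and Problem 9.1]{Sliwa}. It does.

\begin{theorem}\label{thm:punctured}
For an infinite cardinal $\kappa$, the space $\N^\kappa$ condenses onto
$2^\kappa\setminus\{0\}$ if and only if \CD{\kappa} holds.
\end{theorem}
\begin{proof}
Necessity is proved as in \cite{Sliwa}. The $\kappa$ unit vectors form a closed
discrete subset of $2^\kappa\setminus\{0\}$, and their preimages under a
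condensation form a closed discrete subset of $\N^\kappa$.

For sufficiency, take a condensation $c:P\to2^\kappa$. By homogeneity we may
assume that $c(0)\ne0$. The open set
\[
 B=\{y\in P^\kappa:c(y_\alpha)\ne0\text{ for some }\alpha<\kappa\}
\]
is then thick, with $V$ a single point. By Proposition~\ref{prop:thick}, $P$
condenses onto $B$. The product map $c^\kappa$ condenses $B$ onto
$(2^\kappa)^\kappa\setminus\{0\}\cong2^\kappa\setminus\{0\}$.
\end{proof}

Mycielski's theorem \cite{Mycielski} gives \CD{\omega_n} for every $n<\omega$;
a proof can also be found in \cite[Corollary 8.5]{Sliwa}. The case $n=2$ of the
next result answers the question about $\aleph_2$ in
\cite[Problem 9.3]{Sliwa}.

\begin{theorem}\label{thm:aleph-n}
Let $1\le n<\omega$. Then $\N^{\omega_n}$ condenses onto every nonempty
$G_\delta$-subset of $\N^{\omega_n}$ and onto every nonempty $G_\delta$-subset
of $2^{\omega_n}$.
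\end{theorem}
\begin{proof}
By Lemma~\ref{lem:classical}(1), it suffices to treat subsets of
$P=\N^{\omega_n}$. We use induction on $n$. By Proposition~\ref{prop:normal},
the target may be taken to be a thick $G_\delta$-subset $B$ of
$V\times P^{\omega_n}$, where $V$ is a nonempty $G_\delta$-subset of $\N^\eta$
and $|\eta|=\aleph_k$ for some $k<n$.

If $k=0$, apply Lemma~\ref{lem:classical}(2) and Proposition~\ref{prop:thick}.
If $k\ge1$, the induction hypothesis gives a condensation $b:\N^\eta\to V$. The
set $B'=(b\times\id)^{-1}(B)$ is a thick $G_\delta$-subset of
$\N^\eta\times P^{\omega_n}$, and $\N^\eta\times P\cong P$. So $P$ condenses
onto $B'$ by Proposition~\ref{prop:thick}, and $b\times\id$ condenses $B'$ onto
$B$.
\end{proof}

This induction stops at $\aleph_\omega$, because Proposition~\ref{prop:normal}
assumes regularity. We do not treat arbitrary $G_\delta$ targets of weight
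$\aleph_\omega$ or more.

\end{document}
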